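\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Normalized solutions of arbitrary mass]{Normalized solutions of arbitrary mass for mass supercritical Schr\"odinger equations with potential}
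\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlinear Schr\"odinger equations, normalized solutions, multi-peak solutions, singular potentials.}
\subjclass[2020]{35J20, 35J61, 35Q55.}

\begin{document}

\begin{abstract}
We study nonnegative solutions with prescribed norm $\|u\|_2=\rho$ of
\[
  -\Delta u+V(x)u+\la u=|u|^{p-2}u\qquad\text{in $\R^N$,}
\]
where $2+\frac4N<p<2^*$. We prove that there are infinitely many of them for every $\rho>0$ and every potential $V\ge0$, $V\not\equiv0$, which vanishes at infinity and is bounded or, if $N\ge3$, locally in $L^{N/2}$. No bound on the size of $V$, no decay rate and no symmetry is needed. The exponent $N/2$ is optimal: for $V=|x|^{-\alpha}$ with $\alpha>2$ and $p$ close to $2+\frac4N$ there is no solution of small mass. The solutions are found by dividing the mass among many narrow peaks and maximizing a reduced energy with respect to their positions and to $\la$.
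\end{abstract}

\maketitle

\section{Introduction}

Given $\rho>0$ and a potential $V:\R^N\to\R$, we study the problem
\begin{equation}\label{main-eq}
\left\{
\begin{aligned}
  &-\Delta u+V(x)u+\la u=|u|^{p-2}u\qquad\text{in $\R^N$}\\
  &u\ge0,\quad \|u\|_2=\rho
\end{aligned}
\right.
\end{equation}
for the pair $(u,\la)\in H^1(\R^N)\times\R^+$. We always assume $2+\frac4N<p<2^*$, where $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ otherwise. A solution gives a standing wave $e^{i\la t}u(x)$ of the time-dependent Schr\"odinger equation, whose flow conserves the $L^2$-norm. It is also a critical point, with Lagrange multiplier $\la$, of
\[
  F(u)=\frac12\int_{\R^N}\big(|\nabla u|^2+V(x)u^2\big)\,dx-\frac1p\int_{\R^N}|u|^p\,dx
\]
on the sphere $\|u\|_2=\rho$. In our range of $p$ this constrained functional has no lower bound.

The autonomous problem was solved, for more general nonlinearities, by Jeanjean \cite{J}, and infinitely many radial solutions without the sign condition were found in \cite{BdV}. Potentials $V\ge0$ vanishing at infinity were treated by Bartsch, Molle, Rizzi and Verzini \cite{BMRV} by means of a linking argument. Their main result \cite[Theorem 2.1]{BMRV} gives one solution of \eqref{main-eq} in two situations. In the first, $\|V\|_\infty$ and $\||x|V\|_\infty$ lie below explicit thresholds which tend to $0$ as $\rho\to\infty$. In the second, $N\ge3$, and $\|V\|_{N/2}$ and $\||x|V\|_N$ lie below explicit constants. In \cite[Remark 2.3 a), g)]{BMRV} they ask about solvability for all masses with a fixed potential, and about multiplicity.

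Several later papers deal with other potentials. Nonpositive ones are studied in \cite{MRV,DZ}, and an approximation by large domains is developed in \cite{BQZ}. These works rely on the Pohozaev identity and need bounds on $|x|V$ or $x\cdot\nabla V$. Such bounds were recently avoided by Carrillo and Jeanjean \cite{CJ}, for bounded radial potentials having a ground state, and by He, Ikoma and Ji \cite{HIJ}, for periodic potentials. For problem \eqref{main-eq} both papers require the mass to be small. So does \cite{PPVV}, where a solution concentrating at a nondegenerate critical point of $V$ is constructed.

Here we remove all the quantitative assumptions of \cite[Theorem 2.1]{BMRV}, and we obtain infinitely many solutions for each mass. We are not aware of an earlier result for all masses which covers large non-symmetric potentials vanishing at infinity, nor of one giving infinitely many solutions of \eqref{main-eq} for such $V$. We also show that the admissible class of poles is essentially optimal.

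The construction rests on a count. A peak of width $\eps$ has $\la\approx\eps^{-2}$ and carries a mass of order $\eps^\kappa$, where
\begin{equation}\label{eq:kappa}
  \kappa:=N-\frac4{p-2}\in(0,N).
\end{equation}
Thus about $\eps^{-\kappa}$ peaks are needed to reach a given mass. On the other hand, any set of positive measure has room for about $(\eps|\log\eps|)^{-N}$ well separated peaks, which is many more. Since $V$ is a small perturbation at the scale $\eps$, its size plays no role.

Several ingredients come from earlier work. Ackermann and Weth \cite{AW} divided a prescribed mass among many bumps in periodic problems. Peaks clustering at a maximum of the potential go back to Kang and Wei \cite{KW}; see \cite{ZZ} for a normalized, mass subcritical version. Reductions in which the number of peaks grows as $\eps\to0$ were introduced by Lin, Ni and Wei \cite{LNW}. Maximizing over the positions, and comparing configurations of $k$ and $k-1$ bumps, is the strategy of Cerami, Passaseo and Solimini \cite{CPS} and of Ao and Wei \cite{AoW} for small, slowly decaying potentials at fixed frequency. Our local constraints are modelled on the barycentres in \cite{CPS}, and $\la$ is treated as a variable as in \cite{HT}. The main technical point below is a form of the comparison which holds uniformly in $k$ for merely form bounded potentials.

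The results are stated in Section \ref{sec:results}. Section \ref{sec:ex} contains the existence proof. Strong poles are the subject of Section \ref{sec:pole}, and Section \ref{sec:examples} treats two further examples. We write $\|\cdot\|$, $\|\cdot\|_{-1}$ and $\|\cdot\|_q$ for the norms of $H^1(\R^N)$, $H^{-1}(\R^N)$ and $L^q(\R^N)$, and $t^\pm=\max\{\pm t,0\}$. Integrals without a domain are over $\R^N$.

\section{Statement of results}\label{sec:results}

Let $U\in H^1(\R^N)$ be the positive radial solution of $-\Delta U+U=U^{p-1}$, and set $\rho_0:=\|U\|_2$. For $V\equiv0$, problem \eqref{main-eq} is solved by
\[
  \la_\rho:=(\rho/\rho_0)^{-4/\kappa},\qquad Z_\rho(x):=\la_\rho^{\frac1{p-2}}U\big(\sqrt{\la_\rho}\,x\big),
\]
and this solution is unique up to translations. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $2+\frac4N<p<2^*$. Let $V\in L^q_\loc(\R^N)$, where $q=\frac N2$ if $N\ge3$, $q>1$ if $N=2$, and $q=1$ if $N=1$. Assume that $V\ge0$ and $V(x)\to0$ as $|x|\to\infty$. Then \eqref{main-eq} has a solution for every $\rho>0$. If $V\not\equiv0$, it has infinitely many solutions for every $\rho>0$.
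\end{theorem}

This contains \cite[Theorem 2.1]{BMRV}. It is in turn a special case of a theorem which allows $V$ to change sign. We use the following conditions.
\begin{itemize}
\item[$(H_\tau)$] $V\in L^1_\loc(\R^N)$, and there is $C_V>0$ such that
\[
  \int|V|u^2\le\tau\|\nabla u\|_2^2+C_V\|u\|_2^2\qquad\text{for all $u\in H^1(\R^N)$.}
\]
\item[$(H_\infty)$] $V^+\not\equiv0$, and $\int_{B_1(x)}V^+\to0$ as $|x|\to\infty$.
\item[$(H_\loc)$] There are a bounded open set $\La$ and $\beta\in\R$ such that $V\le\beta$ a.e.\ in a neighbourhood of $\pa\La$, while $V>\beta$ on a subset of $\La$ of positive measure.
\end{itemize}

\begin{theorem}\label{thm:gen}
Let $N\ge1$ and $2+\frac4N<p<2^*$. There is $\tau_*=\tau_*(N,p)>0$ with the following property. Suppose that $V$ satisfies $(H_{\tau_*})$ and one of $(H_\infty)$, $(H_\loc)$, and let $\rho>0$. Then \eqref{main-eq} has a solution $(u_k,\la_k)$ for every large integer $k$, and $\la_k\to\infty$.

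If $(H_\tau)$ holds for every $\tau>0$, then there are points $x_{k,1},\dots,x_{k,k}\in\R^N$ such that, as $k\to\infty$,
\begin{equation}\label{eq:asympt}
  \frac{\la_k}{\la_{\rho/\sqrt k}}\to1,\qquad
  \sqrt{\la_k}\,\min_{i\ne j}|x_{k,i}-x_{k,j}|\to\infty,\qquad
  \Big\|u_k-\sum_{j=1}^kZ_{\rho/\sqrt k}(\cdot-x_{k,j})\Big\|_2\to0 .
\end{equation}
\end{theorem}

To deduce Theorem \ref{thm:main}, write $V$ as the sum of a bounded function and a function of arbitrarily small $L^q$-norm. By the H\"older and Sobolev inequalities, $(H_\tau)$ holds for every $\tau>0$. If $V\not\equiv0$ then $(H_\infty)$ holds too. Since $u$ determines $\la$, infinitely many of the $u_k$ are distinct.

It is natural to ask whether Theorem \ref{thm:main} holds for every locally integrable $V\ge0$ vanishing at infinity. For $N=1$ it does. For $N\ge3$ it does not.

\begin{theorem}\label{thm:pole}
Let $N\ge2$, $\alpha>2$ and $V(x)=|x|^{-\alpha}$. Assume that
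\begin{equation}\label{eq:range}
  2+\frac4N<p<2+\frac{4\alpha}{(N-1)\alpha+2},\qquad\text{that is,}\qquad 0<\kappa<1-\frac2\alpha .
\end{equation}
Then there is $\rho_*>0$ such that \eqref{main-eq} has no solution $(u,\la)\in H^1(\R^N)\times[0,\infty)$ if $\rho<\rho_*$. This holds even if the equation is required only in $\R^N\setminus\{0\}$.
\end{theorem}

Choosing $2<\alpha<N/q$ we obtain:

\begin{corollary}
For $N\ge3$, Theorem \ref{thm:main} becomes false if $q=\frac N2$ is replaced by any $q\in[1,\frac N2)$.
\end{corollary}

Our last result shows that $V^+\not\equiv0$ cannot be dropped from $(H_\infty)$, and that large multipliers cannot be avoided.

\begin{proposition}\label{prop:examples}
a) Let $V\in C^1(\R^N)$ be radial, with $V'(r)>0$ for $r>0$ and $V(r)\to0$ as $r\to\infty$. Suppose that $-\Delta+V$ has a negative eigenvalue. Then for large $\rho$ problem \eqref{main-eq} has no solution, whatever $\la\in\R$.

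b) Let $N=1$ and $V=b\,\mathbf 1_{[-1,1]}$, with $b>0$ small depending on $p$. Then there is $c>0$ such that $\la\ge c\rho^{p-2}$ for every $\rho>0$ and every solution of \eqref{main-eq}.
\end{proposition}

\begin{remark}
a) The solutions of \cite{BMRV} satisfy $\la\le C\la_\rho$, and $\la_\rho\to0$ as $\rho\to\infty$. By Proposition \ref{prop:examples} b), solutions of that kind need not exist for large $\rho$, even if $V$ is small and compactly supported. Theorem \ref{thm:main} is therefore obtained with solutions of a different type. It says nothing about the low energy solutions of \cite{BMRV}.

b) Condition $(H_\loc)$ holds whenever $V$ is continuous and has a strict local maximum. It prescribes no behaviour at infinity. For example, Theorem \ref{thm:gen} applies to continuous periodic potentials with a strict local maximum, for every mass.

c) If $V$ is locally bounded then $u_k>0$, by the strong maximum principle.

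d) Let $N\ge3$ and $V=a|x|^{-\alpha}$ with $a>0$. Theorem \ref{thm:main} applies for $0<\alpha<2$. By Hardy's inequality, Theorem \ref{thm:gen} applies for $\alpha=2$ and small $a$. By scaling, Theorem \ref{thm:pole} applies for $\alpha>2$ and every $a$. We do not settle the case of general potentials with large poles of order exactly $2$, nor that of stronger poles with $p$ outside \eqref{eq:range}.
\end{remark}

\section{Proof of Theorem \ref{thm:gen}}\label{sec:ex}

\subsection{Rescaling and notation}
Given $k$, define $\eps=\eps_k$ by $k\rho_0^2\eps^\kappa=\rho^2$. Then $\eps^{-2}=\la_{\rho/\sqrt k}$, and $\eps\to0$ as $k\to\infty$. The substitution
\[
  u(x)=\eps^{-\frac2{p-2}}v(x/\eps),\qquad \la=s\eps^{-2},\qquad A(x)=\eps^2V(\eps x)
\]
turns \eqref{main-eq} into
\begin{equation}\label{eq:rescaled}
  -\Delta v+(s+A)v=f(v),\qquad v\ge0,\qquad\|v\|_2^2=k\rho_0^2,
\end{equation}
where $f(t):=(t^+)^{p-1}$. We look for $s\in[\frac12,2]$. The ground states $U_s$ and their energies $e(s)$ are described in Appendix \ref{app}.

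For $Q\in L^1_\loc(\R^N)$ we set
\[
  [Q]:=\sup_{\|\phi\|=1}\int|Q|\phi^2,\qquad \|Q\|_{t,\ul}:=\sup_{z\in\R^N}\|Q\|_{L^t(B_1(z))}.
\]
The Cauchy--Schwarz inequality, and the H\"older and Sobolev inequalities on unit cubes, give
\begin{equation}\label{eq:form}
  \|Q\phi\|_{-1}^2\le[Q]\int|Q|\phi^2\le[Q]^2\|\phi\|^2,\qquad
  C^{-1}\|Q\|_{1,\ul}\le[Q]\le C\|Q\|_{\frac p{p-2},\ul}.
\end{equation}
Condition $(H_\tau)$ implies
\begin{equation}\label{eq:A}
  [A]\le\max\{\tau,C_V\eps^2\}.
\end{equation}

For $D\ge4$ let $\cC_k(D)$ be the set of $y=(y_1,\dots,y_k)\in(\R^N)^k$ with $|y_i-y_j|\ge D$ for $i\ne j$. For such $y$ we write
\[
  U_j:=U_s(\cdot-y_j),\qquad W:=\sum_{j=1}^kU_j .
\]

In Sections \ref{sec:red} and \ref{sec:add}, $k\ge1$ is arbitrary and $A$ is any function with $[A]$ small. \emph{The constants $C,c>0$ depend only on $N$ and $p$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $D\to\infty$ and $[A]\to0$, uniformly in $k$, $y\in\cC_k(D)$ and $s\in[\frac12,2]$.}

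The balls $B_1(y_j)$ are disjoint, so for $t>0$, $r\ge0$ and $x\in\R^N$
\begin{equation}\label{eq:sum}
  \sum_{j:\ |x-y_j|\ge r}e^{-t|x-y_j|}\le C_te^{-tr/2}.
\end{equation}
Together with \eqref{eq:U} this yields
\begin{equation}\label{eq:W}
\begin{gathered}
  W\le C,\qquad|\nabla W|\le CW,\qquad\|W\|_1\le Ck,\qquad W-U_j=o(1)\ \text{ on }B_{D/2}(y_j),\\
  \Big\|f(W)-\sum_jf(U_j)\Big\|_\infty+\Big\|f'(W)-\sum_jf'(U_j)\Big\|_\infty=o(1).
\end{gathered}
\end{equation}

\subsection{A reduction which is uniform in the number of peaks}\label{sec:red}
Fix a radial function $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$ and $\chi\not\equiv0$. For $\mu=(\mu_1,\dots,\mu_k)\in(\R^N)^k$ set
\[
  \zeta(x):=\chi(x)x,\qquad\zeta_j:=\zeta(\cdot-y_j),\qquad\Theta_\mu:=\sum_j\mu_j\cdot\zeta_j,\qquad\Ga(t):=\sqrt{1+t^2}.
\]
Note that $|\Ga'|\le1$ and $0<\Ga''\le1$. Since $U_s$ is radial and decreasing,
\begin{equation}\label{eq:gamma}
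  \int\zeta\,\Ga(U_s)=0,\qquad
  \int\pa_l\zeta^m\,\Ga(U_s)=-\int\zeta^m\Ga'(U_s)\pa_lU_s=\gamma_s\delta_{lm},\qquad\gamma_s\ge c.
\end{equation}
We fix the positions of the peaks by the constraints $\int\zeta_j\Ga(v)=0$. Accordingly, on the Hilbert space $X:=H^1(\R^N)\times(\R^N)^k$ we consider the $C^2$ functional
\[
  G(v,\mu):=\frac12\int\big(|\nabla v|^2+(s+A)v^2\big)-\frac1p\int(v^+)^p+\int\Theta_\mu\Ga(v).
\]
Its derivative, an element of $X^*=H^{-1}(\R^N)\times(\R^N)^k$, is
\[
  G'(v,\mu)=\Big(-\Delta v+(s+A)v-f(v)+\Theta_\mu\Ga'(v),\ \big({\textstyle\int}\zeta_j\Ga(v)\big)_j\Big).
\]
We compare $G''$ with the symmetric operator $L:X\to X^*$ given by
\[
  L(\phi,b):=\Big(-\Delta\phi+s\phi-\sum_jf'(U_j)\phi+\sum_jb_j\cdot\zeta_j\Ga'(U_j),\ \big({\textstyle\int}\zeta_j\Ga'(U_j)\phi\big)_j\Big).
\]
The norms of $X$ and $X^*$ are also denoted by $\|\cdot\|$. A bounded Lipschitz function $\om$ acts on both spaces by $\om(\phi,b):=\big(\om\phi,(\om(y_j)b_j)_j\big)$. We use the weights
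\[
  \om\equiv1\qquad\text{and}\qquad\om=\om_z:=e^{-\theta|\cdot-z|},\quad z\in\R^N,
\]
and call them \emph{admissible}. The number $\theta$ is fixed in the next lemma.

\begin{lemma}\label{lem:linear}
There are $\theta\in(0,\frac1{4p}]$ and $K>0$, depending only on $N$ and $p$, such that for large $D$ the operator $L$ is an isomorphism and
\[
  \|\om\xi\|\le K\|\om L\xi\|\qquad\text{for all $\xi\in X$ and all admissible $\om$.}
\]
\end{lemma}

\begin{proof}
First let $k=1$ and $L(\phi,b)=0$. Testing the first component with $\pa_lU_1$ and using \eqref{eq:gamma} gives $b=0$. By nondegeneracy, $\phi$ is then a linear combination of the $\pa_lU_1$, and the second component forces $\phi=0$. As $L$ is a compact perturbation of an isomorphism, it is invertible. The inverse is bounded uniformly in $y_1$ by translation invariance, and uniformly in $s$ by continuity.

For general $k$ fix $\eta\in C_c^\infty(B_{1/2})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/4}$. Set $\eta_j:=\eta((\cdot-y_j)/D)$ and $\eta_0:=1-\sum_{j\ge1}\eta_j$. Let $L(\phi,b)=(\psi,a)$. For $j\ge1$, the one-peak operator centred at $y_j$ maps $(\eta_j\phi,b_j)$ to
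\[
  \Big(\eta_j\psi-2\nabla\eta_j\cdot\nabla\phi-\phi\Delta\eta_j+\eta_j\sum_{i\ne j}f'(U_i)\phi,\ a_j\Big).
\]
Hence
\[
  \|\eta_j\phi\|^2+|b_j|^2\le C\big(\|\eta_j\psi\|_{-1}^2+|a_j|^2\big)+o(1)\|\phi\|^2_{H^1(B_{D/2}(y_j))}.
\]
Applying $-\Delta+s$ to $\eta_0\phi$ gives in the same way $\|\eta_0\phi\|^2\le C\|\psi\|_{-1}^2+o(1)\|\phi\|^2$. Write $\psi=\psi_0+\diver\psi_1$ with $\|\psi_0\|_2^2+\|\psi_1\|_2^2=\|\psi\|_{-1}^2$. Since the $\eta_j$, $j\ge1$, have disjoint supports, this shows $\sum_j\|\eta_j\psi\|_{-1}^2\le C\|\psi\|_{-1}^2$. Summing over $j$ we get $\|\xi\|\le C\|L\xi\|$ for large $D$. As $L$ is symmetric, it is an isomorphism.

Finally let $\om=\om_z$ with $\theta\le1$. Then $|\nabla\om|\le\theta\om$, and $|\om-\om(y_j)|\le C\theta\min\{\om,\om(y_j)\}$ on $B_1(y_j)$. Moreover
\[
  -\Delta(\om\phi)+\om\Delta\phi=-\diver(\phi\nabla\om)-\nabla\om\cdot\nabla\phi .
\]
It follows that $\|L(\om\xi)-\om L\xi\|\le C\theta\|\om\xi\|$, with $C$ independent of $\theta$. The weighted estimate follows from the unweighted one if $\theta$ is small.
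\end{proof}

On $X$ and $X^*$ we define $\|\xi\|_*:=\sup_z\|\om_z\xi\|$. For $\xi=(\phi,b)\in X$ we have
\begin{equation}\label{eq:star}
  \|\phi\|_{p,\ul}+\max_j|b_j|\le C\|\xi\|_*,\qquad\|\xi\|_*\le C\|\xi\|.
\end{equation}
Put $\xi_0:=(W,0)$ and $\cB:=\{\xi\in X:\|\xi-\xi_0\|_*\le\delta\}$. This is a closed convex subset of $X$.

\begin{proposition}\label{prop:red}
There is $\delta=\delta(N,p)>0$ such that the following holds if $D$ is large and $[A]$ is small. For every $s\in[\frac12,2]$ and $y\in\cC_k(D)$, the functional $G$ has exactly one critical point $\xi_y=(v_y,\mu_y)$ in $\cB$. Set $\Phi(s,y):=G(\xi_y)$. Then:
\begin{itemize}
\item[a)] $\|\xi_y-\xi_0\|_*=o(1)$, $\|v_y-W\|=o(1)\sqrt k$, and $\|v_y\|_2^2=k\big(\|U_s\|_2^2+o(1)\big)$.
\item[b)] $v_y\ge0$, and $\|\om_zv_y\|\le Ce^{-\theta d(z)/2}$, where $d(z):=\min_j|z-y_j|$.
\item[c)] $|G(\xi)-\Phi(s,y)|\le C\|G'(\xi)\|^2$ for all $\xi\in\cB$.
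\item[d)] $\Phi$ is of class $C^1$, and $\pa_s\Phi=\frac12\|v_y\|_2^2$. If $\nabla_y\Phi(s,y)=0$ then $\mu_y=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\nu:=\min\{1,p-2\}$, $\delta\le1$ and $\xi=(v,\mu)\in\cB$. We have
\[
  (G''(\xi)-L)(\phi,b)=\Big(Q\phi+\sum_jb_j\cdot R_j,\ \big({\textstyle\int}R_j\phi\big)_j\Big),
\]
where
\[
  Q=A+\Theta_\mu\Ga''(v)+\sum_jf'(U_j)-f'(v),\qquad R_j=\zeta_j\big(\Ga'(v)-\Ga'(U_j)\big).
\]
Since $W\le C$, we have $|f'(v)-f'(W)|\le C(|v-W|^\nu+|v-W|^{p-2})$. So \eqref{eq:form}, \eqref{eq:W} and \eqref{eq:star} give $[Q]+\max_j\|R_j\|_2\le C\delta^\nu+o(1)$. The $R_j$ are supported in the disjoint balls $B_1(y_j)$. We can therefore fix $\delta$ so that, for $D$ large and $[A]$ small,
\begin{equation}\label{eq:close}
  \|\om(G''(\xi)-L)\xi'\|\le\frac1{2K}\|\om\xi'\|\qquad\text{for $\xi\in\cB$, $\xi'\in X$ and admissible $\om$.}
\end{equation}

Next, by \eqref{eq:gamma},
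\[
  G'(\xi_0)=\Big(AW+\sum_jf(U_j)-f(W),\ \big({\textstyle\int}\zeta_j(\Ga(W)-\Ga(U_j))\big)_j\Big).
\]
Each of the last $k$ components is $o(1)$, and $|\sum_jf(U_j)-f(W)|\le\min\{o(1),CW\}$. We also have $\|W\|^2\le Ck$ by \eqref{eq:W}. By \eqref{eq:U} and \eqref{eq:sum}, $\|\om_zW\|\le C\sum_j\om_z(y_j)\le Ce^{-\theta d(z)/2}$. Hence
\begin{equation}\label{eq:error}
  \|G'(\xi_0)\|_*=o(1),\qquad\|G'(\xi_0)\|=o(1)\sqrt k,\qquad\|\om_zG'(\xi_0)\|\le Ce^{-\theta d(z)/2}.
\end{equation}

Let $T\xi:=\xi-L^{-1}G'(\xi)$. By Lemma \ref{lem:linear} and \eqref{eq:close}, $\|\om(T\xi-T\xi')\|\le\frac12\|\om(\xi-\xi')\|$ for $\xi,\xi'\in\cB$ and admissible $\om$. By \eqref{eq:error}, $T$ maps $\cB$ into itself. So $T$ has a unique fixed point $\xi_y$ in $\cB$. Writing $\xi-\xi_y=(\xi-T\xi)+(T\xi-T\xi_y)$ we get
\begin{equation}\label{eq:stab}
  \|\om(\xi-\xi_y)\|\le2K\|\om G'(\xi)\|\qquad\text{for $\xi\in\cB$ and admissible $\om$.}
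\end{equation}

Taking $\xi=\xi_0$ gives the first two claims in a) and the estimate in b). The third claim in a) follows, because $\int U_j(W-U_j)=o(1)$ by \eqref{eq:W}. To see that $v_y\ge0$, test the equation for $v_y$ with $v_y^-$. Since $|\Ga'(t)|\le|t|$, this gives $(\frac12-[A]-\|\Theta_{\mu_y}\|_\infty)\|v_y^-\|^2\le0$, so $v_y^-=0$. Part c) follows from Taylor's formula at $\xi_y$ and \eqref{eq:stab}, because $\|G''\|\le C$ on $\cB$.

It remains to prove d). The operator $G''(\xi_y)$ is invertible by \eqref{eq:close}, and $G'$ is of class $C^1$ in $(\xi,s,y)$. The implicit function theorem yields a local $C^1$ branch of critical points through $\xi_y$. By a) this branch stays in the corresponding sets $\cB$, so it coincides with $(s,y)\mapsto\xi_y$. As $G'(\xi_y)=0$, only the explicit dependence of $G$ on $(s,y)$ contributes to the derivatives of $\Phi$. This gives $\pa_s\Phi=\frac12\|v_y\|_2^2$ and, by a) and \eqref{eq:gamma},
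\[
  \frac{\pa\Phi}{\pa y_j^l}=-\sum_{m=1}^N\mu_{y,j}^m\int\pa_l\zeta^m(\cdot-y_j)\,\Ga(v_y)=-\sum_{m=1}^N\mu_{y,j}^m\big(\gamma_s\delta_{lm}+o(1)\big).
\]
For each $j$ the $N\times N$ matrix on the right is invertible, which proves the last claim.
\end{proof}

By uniqueness, $\Phi(s,y)$ does not depend on $D$ and is symmetric in $y_1,\dots,y_k$.

\subsection{The energy of one more peak}\label{sec:add}

\begin{proposition}\label{prop:add}
Let $D$ be large and $[A]$ small. Let $k\ge2$ and $y=(y',y_k)\in\cC_k(D)$. Set
\[
  Y:=U_s(\cdot-y_k),\qquad d:=\min_{j<k}|y_k-y_j|,\qquad\cE:=\Phi(s,y)-\Phi(s,y')-e(s).
\]
Then
\begin{equation}\label{eq:add}
  \int\Big(\frac14A^+-A^-\Big)Y^2-Ce^{-\theta d/2}\ \le\ \cE\ \le\ C\Big(\int A^+Y\Big)^{1/2}-c\,U_s(d).
\end{equation}
\end{proposition}

\begin{proof}
Let $(v,\mu):=\xi_{y'}$ and $W':=W-Y$. Then $v\ge0$ and
\begin{equation}\label{eq:v}
  -\Delta v+(s+A)v+\Theta_\mu\Ga'(v)=v^{p-1}.
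\end{equation}
We use the functions $g$ and $h$ of Lemma \ref{lem:gh}, and we set
\[
  I_1:=\int v^{p-1}Y,\qquad I_2:=\int vY^{p-1},\qquad I:=I_1+I_2,\qquad S:=\sum_{j<k}U_s(y_k-y_j).
\]

\emph{Step 1: the interaction.}
For $j<k$, the function $Y$ is comparable to $U_s(y_k-y_j)$ on $B_1(y_j)$, by \eqref{eq:U}. By Proposition \ref{prop:red} a), $\|v-U_j\|_{L^p(B_1(y_j))}=o(1)$ and $|\mu_j|=o(1)$. Therefore
\begin{equation}\label{eq:S}
  I_1\ge cS\ge c\,U_s(d),\qquad\int|\Theta_\mu|Y+\sum_{j<k}\sup_{B_1(y_j)}Y^2=o(1)S=o(1)I_1.
\end{equation}
Test \eqref{eq:v} with $Y$, and the equation for $Y$ with $v$. This gives
\[
  I_2=I_1-\int AvY-\int\Theta_\mu\Ga'(v)Y\ge\frac12I_1-\int A^+vY .
\]
On the other hand, $I_2\le C\int g(v,Y)+\frac14I_1$ by \eqref{eq:g2}. Combining the two inequalities and using \eqref{eq:g1}, we obtain
\begin{equation}\label{eq:int}
  cI-C\int A^+vY\le\int g(v,Y)\le CI .
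\end{equation}

\emph{Step 2: an approximate critical point.}
The point $\xi:=(v+Y,(\mu,0))$ belongs to the set $\cB$ associated with $y$. By \eqref{eq:v} tested with $Y$,
\[
  G(\xi)=\Phi(s,y')+e(s)+\frac12\int AY^2-\int g(v,Y)+\int\Theta_\mu\big(\Ga(v+Y)-\Ga(v)-\Ga'(v)Y\big).
\]
The last integral is $o(1)I$ by \eqref{eq:S}.

We now estimate $G'(\xi)$. Its $H^{-1}$-component is
\[
  AY+\Theta_\mu\big(\Ga'(v+Y)-\Ga'(v)\big)-h(v,Y).
\]
By \eqref{eq:form}, $\|AY\|_{-1}^2=o(1)\int|A|Y^2$. By \eqref{eq:S}, the squared $L^2$-norm of the second term is $o(1)I$. For the third term let $m:=\min\{v,Y\}$ and $M:=\max\{v,Y\}$. We have $\|M\|_{p,\ul}\le C$. Moreover $m\le|v-W'|+\min\{W',Y\}$, so $\|m\|_{p,\ul}=o(1)$. By H\"older's inequality and \eqref{eq:form}, the function $Q:=m^\nu M^{p-2-\nu}$ satisfies $[Q]=o(1)$. Now \eqref{eq:h} and the Cauchy--Schwarz inequality give, for all $\phi\in H^1(\R^N)$,
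\[
  \Big(\int h(v,Y)\phi\Big)^2\le CI\int Q\phi^2=o(1)I\|\phi\|^2 .
\]

For $j<k$, the $j$-th finite dimensional component of $G'(\xi)$ is $\int\zeta_j(\Ga(v+Y)-\Ga(v))$. By \eqref{eq:S}, the sum of the squares of these components is $o(1)I$. The $k$-th component is $\int\zeta_k(\Ga(v+Y)-\Ga(Y))$, which is bounded by $C\int_{B_1(y_k)}v$. This quantity is $o(1)$ and is also at most $CI_2$, so its square is $o(1)I$.

Altogether $\|G'(\xi)\|^2=o(1)\big(\int|A|Y^2+I\big)$. Proposition \ref{prop:red} c) now yields
\begin{equation}\label{eq:exp}
  \cE=\frac12\int AY^2-\int g(v,Y)+o(1)\Big(\int|A|Y^2+I\Big).
\end{equation}

\emph{Step 3: conclusion.}
Let $\om:=\om_{y_k}$. Since $p\theta\le\frac14$, we have $Y\le C\om^p\le C\om^2$. From \eqref{eq:exp}, \eqref{eq:int} and \eqref{eq:S},
\[
  \cE\le C\int A^+(Y+v)Y-c\,U_s(d).
\]
By the Cauchy--Schwarz inequality and Proposition \ref{prop:red} b),
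\[
  \Big(\int A^+(Y+v)Y\Big)^2\le C[A]\,\|\om(Y+v)\|^2\int A^+Y\le C\int A^+Y .
\]
This proves the upper bound. From \eqref{eq:exp} and \eqref{eq:int} we also get $\cE\ge\int(\frac14A^+-A^-)Y^2-CI$. Using Proposition \ref{prop:red} b) again,
\[
  I\le C\int(\om v)^{p-1}\om+C\int(\om v)\,\om\le C\big(\|\om v\|^{p-1}+\|\om v\|\big)\le Ce^{-\theta d/2}.
\]
This proves the lower bound.
\end{proof}

\subsection{Maximizing over the positions and the frequency}
We first fix the parameters. Choose $D$ large and $\tau_*$ small, depending only on $N$ and $p$, so that whenever $[A]\le\tau_*$:
\begin{itemize}
\item Propositions \ref{prop:red} and \ref{prop:add} hold on $\cC_k(D-1)$;
\item the term $o(1)$ in the formula for $\|v_y\|_2^2$ has modulus less than $\rho_0^2(1-2^{-\kappa/2})$.
\end{itemize}
By \eqref{eq:form} and \eqref{eq:U}, $\int A^+Y\le C[A]$. Keeping $D$ fixed and decreasing $\tau_*$, we may thus also assume:
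\begin{itemize}
\item the right-hand side of \eqref{eq:add} is negative if $d=D$.
\end{itemize}

Now let $V$ and $\rho$ be as in Theorem \ref{thm:gen}, and let $A=\eps^2V(\eps\,\cdot)$ with $\eps=\eps_k$. By \eqref{eq:A}, $[A]\le\tau_*$ for large $k$. In case $(H_\loc)$ we may assume $\beta=0$. Indeed, adding a constant to $V$ only shifts $\la$, which does not affect the conclusions because $\la_k\to\infty$.

\begin{lemma}\label{lem:sets}
There is $c_1>0$, depending on $V$, such that for large $k$ there are a bounded open set $\Om$ and a measurable set $E\subset\Om$ with $|E|\ge c_1\eps^{-N}$ satisfying, for all $s\in[\frac12,2]$,
\begin{align}
  \int\Big(\frac14A^+-A^-\Big)U_s(\cdot-z)^2&\ge c_1\eps^2&&\text{for $z\in E$,}\label{eq:good}\\
  \int A^+U_s(\cdot-z)&\le\eps^6&&\text{for $z\in\pa\Om$.}\label{eq:bad}
\end{align}
\end{lemma}

\begin{proof}
There are $b>0$ and a bounded set $E_0$ of positive measure such that $V\ge b$ on $E_0$. In case $(H_\loc)$ we take $E_0\subset\La$. Let
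\[
  R_\eps(x):=\int|V(x+\eps t)-V(x)|\,e^{-|t|}\,dt .
\]
We have $\|V\|_{1,\ul}<\infty$ by \eqref{eq:form}. Continuity of translations in $L^1_\loc$ and dominated convergence therefore give $\int_{E_0}R_\eps\to0$ as $\eps\to0$. The function $t\mapsto\frac14t^+-t^-$ is $1$-Lipschitz. So, for $x\in E_0$ and $z=x/\eps$, the left-hand side of \eqref{eq:good} is at least
\[
  \eps^2\Big(\frac b4\|U_s\|_2^2-CR_\eps(x)\Big).
\]
Hence \eqref{eq:good} holds on $E:=\eps^{-1}\{x\in E_0:R_\eps(x)\le c_2\}$, for suitable small $c_1,c_2>0$. For small $\eps$ we have $|E|\ge\frac12|E_0|\eps^{-N}$.

In case $(H_\infty)$, for fixed $\eps$ the integral in \eqref{eq:bad} tends to $0$ as $|z|\to\infty$, uniformly in $s$. We take for $\Om$ a sufficiently large ball. In case $(H_\loc)$ we take $\Om:=\eps^{-1}\La$. Then $A^+=0$ within distance $r/\eps$ of $\pa\Om$, for some $r>0$ independent of $\eps$. So the integral in \eqref{eq:bad} is at most $Ce^{-r/(4\eps)}$.
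\end{proof}

Let $\ell:=6\theta^{-1}|\log\eps|$. Since $k=(\rho/\rho_0)^2\eps^{-\kappa}$ and $\kappa<N$, for large $k$ we have $\ell\ge D$ and $k|B_\ell|<|E|$. Consequently:
\begin{equation}\label{eq:room}
  \text{given at most $k-1$ points, some $z\in E$ has distance at least $\ell$ from all of them.}
\end{equation}
In particular the compact set $\cK:=\cC_k(D)\cap\overline\Om{}^{\,k}$ is not empty. Let $(s,y)$ be a maximum point of
\[
  \Psi(s,y):=\Phi(s,y)-\frac s2k\rho_0^2\qquad\text{on }[\tfrac12,2]\times\cK .
\]
We show that it is an interior point.

Fix $i$. Let $y'$ be obtained from $y$ by deleting $y_i$, and let $d_i:=\min_{j\ne i}|y_i-y_j|$. Choose $z$ for $y'$ as in \eqref{eq:room}, so that $(y',z)\in\cK$. Maximality, the lower bound in \eqref{eq:add} and \eqref{eq:good} give
\[
  \Phi(s,y)-\Phi(s,y')-e(s)\ge\Phi(s,(y',z))-\Phi(s,y')-e(s)\ge c_1\eps^2-C\eps^3 .
\]
By the upper bound in \eqref{eq:add}, for large $k$
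\begin{equation}\label{eq:key}
  \frac{c_1}2\eps^2\le C\Big(\int A^+U_i\Big)^{1/2}-c\,U_s(d_i).
\end{equation}
If $y_i\in\pa\Om$, the right-hand side is at most $C\eps^3$ by \eqref{eq:bad}. If $d_i=D$, it is negative by the choice of $\tau_*$. Both are impossible for large $k$. So $y$ is an interior point of $\cK$, and $\nabla_y\Phi(s,y)=0$. By Proposition \ref{prop:red} d), $\mu_y=0$. Thus $v_y\ge0$ solves the equation in \eqref{eq:rescaled}.

As for the mass, Proposition \ref{prop:red} gives
\begin{equation}\label{eq:ds}
  2\pa_s\Psi=\|v_y\|_2^2-k\rho_0^2=k\big(\rho_0^2(s^{-\kappa/2}-1)+o(1)\big).
\end{equation}
Since $\kappa>0$, our choice of parameters makes this positive at $s=\frac12$ and negative at $s=2$. So the maximum is attained at some $s\in(\frac12,2)$, where $\pa_s\Psi=0$. This means $\|v_y\|_2^2=k\rho_0^2$. We have solved \eqref{eq:rescaled}, and hence \eqref{main-eq}, with $\la_k=s\eps_k^{-2}\to\infty$.

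Finally, suppose that $(H_\tau)$ holds for every $\tau>0$. Then $[A]\to0$ as $k\to\infty$, by \eqref{eq:A}. By \eqref{eq:key}, $U_s(d_i)\le C[A]^{1/2}$, so $\min_id_i\to\infty$. We may apply Proposition \ref{prop:red} a) with $\min_id_i$ in place of $D$, and the terms $o(1)$ then tend to $0$ as $k\to\infty$. Thus $\|v_y-W\|_2^2=o(k)$, and $s\to1$ by \eqref{eq:ds}. The function $W-\sum_jU(\cdot-y_j)$ is uniformly bounded, and its $L^1$-norm is at most $k\|U_s-U\|_1=o(k)$. So its squared $L^2$-norm is $o(k)$ as well. Scaling back and using $k\eps^\kappa=(\rho/\rho_0)^2$, we obtain \eqref{eq:asympt} with $x_{k,j}:=\eps y_j$. \qed

\section{Proof of Theorem \ref{thm:pole}}\label{sec:pole}

The pole pushes every peak outwards, and only a long chain of further peaks can balance this force. We show that such a chain carries too much mass. Constants may now depend on $\alpha$.

We use two tools. The first is the Liouville theorem of Gidas and Spruck \cite{GS}: for $2<p<2^*$, the equation $-\Delta w=w^{p-1}$ has no positive $C^2$ solution in $\R^N$. (For $N\le2$ this is elementary.) The second is the implication
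\begin{equation}\label{eq:barrier}
  0\le w\le M\ \text{ and }\ \Delta w\ge\beta^2w\ \text{ in }B_\ell(z)\quad\Longrightarrow\quad w(z)\le2NMe^{-\beta\ell/\sqrt N}
\end{equation}
for $\beta>0$. It follows by comparison with $M\sum_i\cosh(\beta(x_i-z_i))/\cosh(\beta\ell/\sqrt N)$.

Let $(u,\la)$ be a solution with $\la\ge0$. Then $-\Delta u\le u^{p-1}$ in $\R^N\setminus\{0\}$. A point has zero capacity for $N\ge2$, so this inequality holds weakly in $\R^N$. Since $u^{p-2}\in L^{p/(p-2)}(\R^N)$ and $\frac p{p-2}>\frac N2$, the local maximum principle for subsolutions \cite[Theorem 8.17]{GT} shows that $u$ is bounded and tends to $0$ at infinity. Away from the origin $u$ is of class $C^2$. For small $|x|$ we apply \eqref{eq:barrier} in $B_{|x|/2}(x)$ with $\beta=c|x|^{-\alpha/2}$. As $\alpha>2$, this shows that $u(x)\to0$ as $x\to0$.

So $u$ attains its maximum at some $x_0\ne0$. After a rotation, $x_0=re_1$ with $r>0$. Set
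\[
  m:=u(x_0)^{p-2},\qquad R:=r\sqrt m,\qquad v(y):=\frac{u(x_0+y/\sqrt m)}{u(x_0)} .
\]
The equation at $x_0$ gives $m\ge\la+r^{-\alpha}$. In particular
\begin{equation}\label{eq:R}
  R^\alpha\ge m^{\frac\alpha2-1}.
\end{equation}
We have $0\le v\le1=v(0)$ and $-\Delta v\le v$ in $\R^N$. By the local maximum principle and by scaling,
\begin{equation}\label{eq:mv}
  v(z)^2\le C\int_{B_1(z)}v^2\quad\text{for $z\ne-Re_1$},\qquad\rho^2=m^{-\kappa/2}\int v^2\ge c\,m^{-\kappa/2}.
\end{equation}

Assume for contradiction that there is a sequence of solutions with $\rho\to0$. We omit the index. Then $m\to\infty$ by \eqref{eq:mv}, and $R\to\infty$ by \eqref{eq:R}. In $B_{R/2}$ the function $v$ solves
\[
  -\Delta v+Qv=v^{p-1},\qquad Q(y):=\frac\la m+m^{\frac\alpha2-1}|Re_1+y|^{-\alpha}.
\]
In this ball
\begin{equation}\label{eq:Q}
  cQ(0)\le Q\le CQ(0)\le C,\qquad-\pa_1Q\ge cR^{-\alpha-1},
\end{equation}
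where the last inequality uses $m\ge1$. If $Q(0)\to0$ along a subsequence, elliptic estimates would give a positive entire solution of $-\Delta w=w^{p-1}$ as a limit of the functions $v$. This is impossible. Hence $Q\ge2b$ in $B_{R/2}$, for some $b>0$ independent of the index.

Let $\ell:=M\log R$, where $M$ is fixed so that $2M\sqrt{b/N}>N+\alpha$. We claim that, for large $R$, each shell
\[
  \Sigma_t:=\{y:\ t-\ell<|y|<t+\ell\},\qquad2\ell\le t\le\frac R2-\ell,
\]
contains a point where $v^{p-2}\ge b$. If not, then $\Delta v\ge bv$ in $\Sigma_t$. By \eqref{eq:barrier} and interior gradient estimates,
\[
  v+|\nabla v|\le CR^{-M\sqrt{b/N}}\qquad\text{on }\pa B_t .
\]
Multiply the equation by $\pa_1v$ and integrate over $B_t$. With $n$ the outer normal, this gives
\[
  -\frac12\int_{B_t}\pa_1Q\,v^2=\int_{\pa B_t}\Big(\pa_nv\,\pa_1v-\Big(\frac12|\nabla v|^2+\frac12Qv^2-\frac1pv^p\Big)n_1\Big).
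\]
The left-hand side is at least $cR^{-\alpha-1}$, by \eqref{eq:Q} and \eqref{eq:mv} with $z=0$. The right-hand side is at most $CR^{N-1-2M\sqrt{b/N}}$. For large $R$ this contradicts the choice of $M$, and the claim follows.

We apply the claim with $t=3j\ell$ for the integers $1\le j\le R/(8\ell)$. This gives at least $cR/\log R$ disjoint unit balls, at whose centres $v^{p-2}\ge b$. By \eqref{eq:mv} and \eqref{eq:R},
\[
  \rho^2\ge c\,m^{-\kappa/2}\frac R{\log R}\ge c\,\frac{R^{1-\frac{\kappa\alpha}{\alpha-2}}}{\log R}.
\]
The exponent of $R$ is positive by \eqref{eq:range}. Hence $\rho\to\infty$, a contradiction. \qed

\section{Proof of Proposition \ref{prop:examples}}\label{sec:examples}

a) The argument is standard. Every solution $u$ is positive, of class $C^2$, and tends to $0$ at infinity. Let $-\la_*<0$ be the lowest eigenvalue of $-\Delta+V$. Testing with a positive eigenfunction gives $\la>\la_*$. We use the following consequence of the moving plane method \cite{GNN,LN}: if $\la>0$, and $V$ is radial, strictly increasing and vanishes at infinity, then positive solutions tending to $0$ are radial and decreasing.

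Suppose that $(u_n,\la_n)$ are solutions with $\|u_n\|_2\to\infty$. The functions $v_n:=\la_n^{-1/(p-2)}u_n(\cdot/\sqrt{\la_n})$ solve
\[
  -\Delta v_n+(1+A_n)v_n=v_n^{p-1},\qquad A_n:=\la_n^{-1}V(\cdot/\sqrt{\la_n}).
\]
Since $\la_n>\la_*$, the $A_n$ are uniformly bounded, and they tend to $0$ at infinity uniformly in $n$. The values $v_n(0)$ are bounded, since otherwise a blow-up at the origin would contradict the Liouville theorem.

Let $r_n:=\inf\{r\ge0:v_n(r)^{p-2}\le\frac14\}$. Suppose that $r_n\to\infty$ along a subsequence. Then a subsequence of $v_n(r_n+\cdot)$ converges to a bounded nonincreasing solution $w$ of $-w''+w=w^{p-1}$ on $\R$, with $w(0)^{p-2}=\frac14$. Its limits at $-\infty$ and $+\infty$ must be $1$ and $0$. This is impossible, because $(w')^2-w^2+\frac2pw^p$ is constant. So $(r_n)$ is bounded, and $\Delta v_n\ge\frac12v_n$ outside a fixed ball. By \eqref{eq:barrier}, $v_n\le Ce^{-c|x|}$. Therefore $\|u_n\|_2^2=\la_n^{-\kappa/2}\|v_n\|_2^2\le C$, a contradiction.

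\smallskip
b) A solution $u$ is positive and of class $C^1$. Set $w:=u'/u$. For $|x|\ge1$ we have $w^2+\frac2pu^{p-2}=\la$. So $\la>0$, $|w(\pm1)|<\sqrt\la$, and on each of the two half-lines $u$ is a translate of $U_\la$. On $(-1,1)$,
\begin{equation}\label{eq:1d}
  w^2+\frac2pu^{p-2}=\la+b\Big(1-\frac{u(1)^2}{u^2}\Big)\le\la+b,\qquad w'=\la+b-u^{p-2}-w^2 .
\end{equation}
Suppose that $\la\le b^2/16$. Then $|w|\le\sqrt{2b}$ on $(-1,1)$, so $|1-u(1)^2/u^2|\le C\sqrt b$. By \eqref{eq:1d}, $w^2+u^{p-2}\le Cb^{3/2}$, and hence $w'\ge b/2$ if $b$ is small. This gives $b\le w(1)-w(-1)<2\sqrt\la\le b/2$, which is absurd. Thus $\la>b^2/16$, and by \eqref{eq:1d}
\[
  \rho^2\le2\rho_0^2\la^{-\kappa/2}+2\Big(\frac p2(\la+b)\Big)^{\frac2{p-2}}\le C(b,p)\,\la^{\frac2{p-2}} .
\]
This is the claim. \qed

\appendix

\section{The ground state and the power nonlinearity}\label{app}

For $s>0$, the function $U_s(x):=s^{1/(p-2)}U(\sqrt s\,x)$ solves $-\Delta U_s+sU_s=U_s^{p-1}$. We write $U_s(r)$ for its value on $|x|=r$. We have $\|U_s\|_2^2=\rho_0^2s^{-\kappa/2}$, and we set
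\[
  e(s):=\frac12\int\big(|\nabla U_s|^2+sU_s^2\big)-\frac1p\int U_s^p .
\]
We use the following classical facts; see \cite{GNN,K} and \cite[Lemma 2.1]{CGNT}.
\begin{itemize}
\item $U$ is the only positive solution in $H^1(\R^N)$ up to translations. It satisfies $U'(r)<0$ for $r>0$, and $U'(r)/U(r)\to-1$ as $r\to\infty$. Hence, uniformly for $s\in[\frac12,2]$,
\begin{equation}\label{eq:U}
  0<U_s(x)\le Ce^{-|x|/2},\qquad|\nabla U_s|\le CU_s .
\end{equation}
\item $U_s$ is nondegenerate: the kernel of $-\Delta+s-(p-1)U_s^{p-2}$ in $H^1(\R^N)$ is spanned by $\pa_1U_s,\dots,\pa_NU_s$.
\end{itemize}

\begin{lemma}\label{lem:gh}
Let $p>2$ and $\nu=\min\{1,p-2\}$. For $a\ge0$ and $b>0$ set $m=\min\{a,b\}$, $M=\max\{a,b\}$ and
\[
  h(a,b):=(a+b)^{p-1}-a^{p-1}-b^{p-1},\qquad g(a,b):=\frac1p\big((a+b)^p-a^p-b^p\big)-a^{p-1}b .
\]
Then, with $C$ depending only on $p$,
\begin{gather}
  0\le g(a,b)\le C\big(a^{p-1}b+ab^{p-1}\big),\label{eq:g1}\\
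  ab^{p-1}\le Cg(a,b)+\tfrac14a^{p-1}b,\label{eq:g2}\\
  h(a,b)^2\le C\big(a^{p-1}b+ab^{p-1}\big)\,m^\nu M^{p-2-\nu}.\label{eq:h}
\end{gather}
\end{lemma}

\begin{proof}
The function $((1+t)^{p-1}-1-t^{p-1})/t$ is continuous and positive on $(0,1]$, and it tends to $p-1$ as $t\to0$. So $h(a,b)$ is comparable to $mM^{p-2}$. Moreover $g(a,b)=\int_0^bh(a,t)\,dt$, and $h(a,\cdot)$ is nondecreasing. Hence $\frac b2h(a,\frac b2)\le g(a,b)\le bh(a,b)$, and $g(a,b)$ is comparable to $bmM^{p-2}$.

Now \eqref{eq:g1} and \eqref{eq:h} follow from $mM^{p-1}\le a^{p-1}b+ab^{p-1}$ and $mM^{p-3}\le m^\nu M^{p-2-\nu}$. If $a^{p-2}\ge4b^{p-2}$, then \eqref{eq:g2} is clear. Otherwise $a\le Cm$, and $ab^{p-1}\le CbmM^{p-2}\le Cg(a,b)$.
\end{proof}

\end{document}
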